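# Stable Treemaps with Bounded Aspect Ratio and Few Corners

Claude

*Autonomous unpublished manuscript*

**Abstract**

A treemap draws a weighted tree as a nested partition of a square, with areas equal to weights. Its regions should have small aspect ratio and few corners, follow the order of the leaves, and move little when the weights change. We show that all four goals can be met at once, with asymptotically optimal guarantees. Every tree of depth $h$ has an order-preserving treemap of constant aspect ratio whose regions are simple rectilinear polygons with $O(\log h)$ corners. Leaves have $O(1)$ corners. If the weights change by $\delta$ in total, then the leaves move by $O(\delta)$ on average, weighted by area. This holds in expectation for a randomized algorithm that sees only the current weights, and in the amortized sense for a deterministic online algorithm. The same aspect ratio and corner bounds can be attained with orthoconvex regions, at the price of reordering siblings. Conversely, some trees force a region with more than $\log_2 h$ corners, whatever bound is imposed on the aspect ratio and even if arbitrary polygons are allowed. Hence treemaps with regions of constant complexity cannot have bounded aspect ratio.

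## 1. Introduction

Treemaps, introduced by Shneiderman [10], display a hierarchy by nesting. Each node of a weighted tree $\mathcal T$ receives a region whose area is its weight, and this region is divided among the children of the node. Four criteria recur in the literature. Regions should be *fat*, that is, have small aspect ratio, so that their areas can be compared [5]. They should be *simple*, so that their outlines can be followed. They should respect the *order* of the leaves [2]. Finally, they should be *stable*: a small change in the data should cause only a small change in the picture [2, 11, 13].

The known guarantees each cover part of this list. Rectangles are simple, but cannot always be fat. Convex polygons require aspect ratio $\Omega(h)$ for some trees of depth $h$, as shown by De Berg, Onak, and Sidiropoulos [3]. De Berg, Speckmann, and Van der Weele [4] matched this bound. They also achieved constant aspect ratio with orthoconvex regions. Their leaves have at most eight corners, but they give no bound on the number of corners of an internal node, and they do not address order or stability.

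Wattenberg's jigsaw maps [14] place the leaves along a fixed space-filling curve. They are fat and ordered, and they vary continuously with the weights. However, their number of corners grows with the numerical precision of the weights. Moreover, moving weight $\delta$ from the first leaf to the last shifts all other leaves along the curve, which can displace each of them by $\Omega(\sqrt\delta)$. Several algorithms keep rectangular treemaps stable in practice [2, 11, 12]; Vernier et al. [13] compare them experimentally. Being rectangular, they cannot guarantee any aspect ratio.

Two basic questions thus remain. How many corners do the regions of a fat treemap need, and in particular, is a constant number enough? And how stable can a fat and simple treemap be?

**Results and organization.** We determine both answers up to constant factors. For a node $\nu$, let $g(\nu)$ be the smaller of its depth and its height.

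In Section 3 we develop a way of subdividing the square that gives every node $\nu$ only $O(\log(g(\nu)+2))$ corners. This is $O(\log h)$ in general, and $O(1)$ near the root and near the leaves. The bound depends neither on the weights nor on the number of leaves. In Section 4 we use it to construct orthoconvex treemaps of constant aspect ratio. In Section 5 we use it to construct treemaps that keep the given order, and in which *every* run of consecutive leaves forms a fat simple polygon.

In Section 6 we make the ordered treemaps stable. Suppose the weight vector changes by $\delta$ in the $\ell_1$-norm. We give a randomized algorithm for which, in expectation, the mean displacement of the leaves is $O(\delta)$, and any given region moves by $O(\sqrt\delta)$ in Hausdorff distance. The algorithm has no memory other than its random seed, and the shape guarantees hold for every seed. We also give a deterministic online algorithm with amortized mean displacement $O(\delta)$. To our knowledge these are the first fat treemaps whose displacement is proportional to the change in the data.

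In Section 7 we prove matching lower bounds. The bound on the corners is a sharp dichotomy: $O(\log h)$ corners give constant aspect ratio, whereas with at most $\log_2 h$ corners the aspect ratio cannot be bounded by any function of $h$.

Several ingredients are borrowed. The three-strip pattern of Section 5 is Peano's [9], and staircases anchored at a corner come from [4]. Combining cuts that balance size with cuts that balance a count is familiar from BBD trees [1]. In Section 6 we use consistent sampling (see [7]), Lipschitz continuity under shared randomness in the sense of Kumabe and Yoshida [6], and partial rebuilding [8]. We prove all statements that we need.

## 2. Preliminaries

Let $\mathcal T$ be a rooted tree with leaves $1,\dots,n$ from left to right, where $n\ge2$. The leaves have positive weights $w_1,\dots,w_n$ that sum to 1, and an internal node has the total weight of the leaves below it. A *treemap* assigns to each node $\nu$ a region $R(\nu)$ whose area is the weight of $\nu$. The root receives the unit square, and the regions of the children of $\nu$ have disjoint interiors and union $R(\nu)$.

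The *aspect ratio* of a region $R$ is $\operatorname{diam}(R)^2/\operatorname{area}(R)$. A region is *orthoconvex* if its intersection with every axis-parallel line is connected. A treemap is *ordered* if the regions of every run of consecutive leaves together form a simple polygon. In particular, consecutive leaves then share a boundary segment.

To compare treemaps $R$ and $R'$ for weight vectors $w$ and $w'$, we use the Hausdorff distance $d_H$ and the *mean displacement*
$$\operatorname{disp}(R,R')=\sum_{i=1}^n\frac{w_i+w_i'}2\,\operatorname{emd}\bigl(R(i),R'(i)\bigr).$$
Here $\operatorname{emd}(A,B)$ is the earth mover's distance: the infimum of $\mathbb E|p-q|$ over all joint distributions with $p$ uniform in $A$ and $q$ uniform in $B$. It is at least the distance between the centroids. If all weights are $\Omega(1/n)$, then the plain average of these distances is $O(\operatorname{disp}(R,R'))$.

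**Intervals.** We identify leaf $i$ with the interval $[i-1,i]$. We also write $w$ for the measure on $[0,n]$ that has density $w_i$ on this interval. Each node $\nu$ corresponds to an interval $I(\nu)$, whose ends we call the *endpoints* of $\nu$. The integers $1,\dots,n-1$ are the *breakpoints*. An interval *surrounds* the points in its interior. The *position* of a point $s$ in an interval $Q=[a,b]$ is $\operatorname{pos}_Q(s)=w([a,s])/w(Q)$.

**Subdivisions.** Our algorithms build a tree of *cells*. A cell is a closed interval $Q\subseteq[0,n]$ with an axis-parallel rectangle $R(Q)$ of area $w(Q)$. Two opposite corners of $R(Q)$ are its *entry* and its *exit*. The root cell is $[0,n]$, with the unit square, entry $(0,0)$, and exit $(1,1)$.

A cell is *split* if and only if it surrounds a breakpoint. To split $Q$ we choose one or two *cut points* in its interior, which need not be integers. They divide $Q$ into its children. We slice $R(Q)$, by vertical lines or by horizontal lines, into strips of the corresponding areas, ordered from the entry to the exit. The first child inherits the entry of $Q$ and the last child inherits its exit. We use two kinds of subdivision.

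- In a *Z-subdivision* every entry is a bottom-left corner.
- In a *snake subdivision* every split cell has three children, and the exit of a child is the entry of the next. This is consistent because three is odd.

If the subdivision is finite, then every interval $I$ with integer ends is a union of unsplit cells. We let $R(I)$ be the union of their rectangles. Setting $R(\nu)=R(I(\nu))$ gives a treemap.

## 3. Subdivisions with Few Corners

A region gains corners as long as an endpoint of its node remains surrounded by smaller and smaller cells. We therefore want to cut at endpoints early. There may be many endpoints to choose from, and we cannot cut close to the end of a cell without creating a thin strip. We resolve the first problem by giving each endpoint a mass that grows while it waits, and by aiming at the median. The second problem turns out to be harmless: an endpoint that stays close to the same end of its cells stays in the same corner, where it adds no complexity.

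**Targets.** Let $Q$ be a split cell. A node $\nu$ is *exposed at $x$* in $Q$ if $x$ is an endpoint of $\nu$, and $Q$ surrounds $x$ but not the other endpoint. Let $\psi(r)=1/((r+1)(r+2))$, so that $\sum_{r\ge0}\psi(r)=1$. For a breakpoint $x$ surrounded by $Q$, define
$$f_Q(x)=\sum_{\nu\text{ exposed at }x\text{ in }Q}\bigl(\psi(\operatorname{depth}(\nu))+\psi(\operatorname{height}(\nu))\bigr).$$
Every exposed node lies on the path from the root to the first or the last leaf that overlaps $Q$. Along such a path all depths are distinct, and so are all heights. Hence $\sum_x f_Q(x)\le4$. The sum is positive, since the first leaf that overlaps $Q$ is exposed.

Each split cell $Q$ has a *target* $m(Q)$, which is a breakpoint that it surrounds. If $Q$ surrounds the target of its parent, then it inherits this target. Otherwise, or if $Q$ is the root, we call $Q$ a *leader*. A leader gives each breakpoint $x$ that it surrounds the *mass*
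$$M_Q(x)=f_Q(x)+\tfrac32M_P(x),$$
where $P$ is the nearest proper ancestor of $Q$ that is a leader. For the root we omit the second term. The target of a leader is the first breakpoint at which the mass, summed from the left, reaches half of the total.

A target has positive mass in the leader that chose it. It follows that $m(Q)$ is always an endpoint of a node exposed in $Q$. Note also that masses and targets depend only on $\mathcal T$ and on the intervals of $Q$ and its ancestors. They do not depend on the weights.

**Lemma 1.** *The total mass in any leader is at most 16.*

PROOF. The root has total mass at most 4. Let $Q$ be another leader and let $P$ be as above. The parent of $Q$ has target $m(P)$, so the breakpoints surrounded by $Q$ all lie strictly on one side of $m(P)$. By induction they have mass at most 8 in $P$. Their mass in $Q$ is thus at most $4+\frac32\cdot8=16$. □

**Invariants.** We call a subdivision *valid* if every split cell $Q$ satisfies the following.

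**(Inv-1)** Every child of $Q$ has weight at least $w(Q)/20$.

**(Inv-2)** If $R(Q)$ is sliced by vertical lines, then its width is at least half its height. If it is sliced by horizontal lines, then its height is at least half its width.

**(Inv-3)** One of three alternatives holds: (a) $m(Q)$ is a cut point of $Q$; (b) $\operatorname{pos}_Q(m(Q))<1/10$ and the first child has weight at least $w(Q)/8$; (c) $\operatorname{pos}_Q(m(Q))>9/10$ and the last child has weight at least $w(Q)/8$.

By (Inv-1), weights decrease by a factor of at least $20/19$ from a cell to its child. By (Inv-1), (Inv-2), and induction, the sides of every rectangle $R(Q)$ differ by a factor of at most 40. Hence $\operatorname{diam}(R(Q))\le7\sqrt{w(Q)}$.

**Lemma 2.** *In a valid subdivision, let $Q_0,\dots,Q_k$ be split cells, each a child of the previous one. If none of $Q_1,\dots,Q_k$ is a leader, then they are all first children or all last children. Moreover, every valid subdivision is finite.*

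PROOF. Let $k\ge1$ and let $m$ be the common target. It is not a cut point of any of $Q_0,\dots,Q_{k-1}$. By symmetry assume that (b) holds for $Q_0$. Then $Q_1$ is the first child and $\operatorname{pos}_{Q_1}(m)<8/10$, which rules out (c) for $Q_1$. The first claim follows by induction.

Suppose there is an infinite descending path of cells. Their weights tend to zero, so from some cell on they all surround exactly one breakpoint, which is their common target. By the first claim these cells also have a common end. They all contain the interval between this end and the target, which has positive weight. This is a contradiction. □

**Lemma 3.** *In a valid subdivision, the region of every node $\nu$ has $O(\log(g(\nu)+2))$ corners.*

PROOF. Let $I(\nu)=[x,y]$, and let $Q^*$ be the smallest cell that contains $I(\nu)$. If $I(\nu)=Q^*$ then $R(\nu)$ is a rectangle. Otherwise $Q^*$ is split. Its children inside $I(\nu)$, if any, together form one rectangle. The rest of $I(\nu)$ lies in a child that surrounds $x$ and in a different child that surrounds $y$; either may be absent. We treat the former, as the latter is symmetric.

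Let $Q_0\supset\dots\supset Q_k$ be the cells below $Q^*$ that surround $x$, and let $p$ be the number of leaders among them. None of these cells surrounds $y$, so $\nu$ is exposed at $x$ in all of them. Thus $x$ has mass at least $\psi(g(\nu))$ in the first leader, and its mass grows by a factor of at least $3/2$ with each further leader. Lemma 1 gives
$$p\le1+\log_{3/2}\bigl(16(g(\nu)+1)(g(\nu)+2)\bigr).$$

Break the sequence before each leader. This gives at most $p+1$ groups. Consider a group $Q_a,\dots,Q_b$. By Lemma 2, the interval $Q_b$ shares an end with $Q_a$, and $R(Q_b)$ shares a corner with $R(Q_a)$. So $Q_a\setminus Q_b$ lies on one side of $x$, and its region consists of at most two rectangles. The children of $Q_b$ that lie entirely to the right of $x$ form at most one more rectangle. What remains of $Q_a\cap I(\nu)$ lies in $Q_{b+1}$, or is nothing if $b=k$.

Hence $R(\nu)$ is a union of $O(\log(g(\nu)+2))$ rectangles with disjoint interiors. Every corner of such a union is a corner of one of the rectangles. □

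## 4. Orthoconvex Treemaps

We construct a valid Z-subdivision, always slicing perpendicular to the longer side. In this section we allow ourselves to reorder siblings.

Consider a cell $Q$ that is to be split. A node is *inner* if $Q$ surrounds both its endpoints. A point of $Q$ is *free* if no inner node surrounds it. Suppose $\nu$ is exposed at $x$ and an inner node $\mu$ surrounds $x$. Since the intervals of two nodes are nested or have disjoint interiors, we get $I(\nu)\subseteq I(\mu)$, so $\nu$ is inner, a contradiction. Hence all points of positive mass, including $m(Q)$, are free. We distinguish three cases.

**Case 1: $1/10\le\operatorname{pos}_Q(m(Q))\le9/10$.** We cut at $m(Q)$.

**Case 2: Case 1 does not apply, and some free point has its position in $[1/8,7/8]$.** We cut at the leftmost such point.

**Case 3: neither case applies.** The interiors of the intervals of the maximal inner nodes are disjoint or equal, and they cover all positions in $[1/8,7/8]$. So a single inner node $\mu$ covers all these positions.

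We maintain a set of consecutive siblings, the *core*, which is initially $\{\mu\}$. The parts of $Q$ to its left and right are the *margins*. We measure weights relative to $w(Q)$, and call a margin *narrow* if it weighs less than $1/8$. Initially both margins are narrow. While some margin is narrow, we do the following.

- If the core is a single internal node, we replace it by its children.
- If the core has several members, we move its lightest member to the end next to a narrow margin, and transfer it to that margin.
- If the core is a single leaf, we enlarge each narrow margin to weight exactly $1/8$. The core becomes a part of the leaf.

We then cut at both ends of the core.

A margin grows only while it is narrow, and a transfer takes at most half of the core. So each margin always weighs less than $\frac18+\frac12\cdot\frac78=\frac9{16}$. While some margin is narrow, the core therefore weighs more than $5/16$. At the end it weighs more than $5/32$, and both margins weigh at least $1/8$.

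The reordering takes place within $I(\mu)$, which lies in the interior of $Q$. It does not affect any existing cell, mass, or target. In all three cases every child has weight at least $w(Q)/10$ and the invariants hold.

**Lemma 4.** *Let $Q$ be the smallest cell that contains $I(\nu)$. Then $I(\nu)$ equals $Q$ or contains a child of $Q$.*

PROOF. Assume $I(\nu)\ne Q$. Then $I(\nu)$ surrounds a cut point of $Q$. Reorderings made below $Q$ only move nodes that lie within a child of $Q$, so they do not change $I(\nu)$.

If $\nu$ is not inner, then $I(\nu)$ shares an end with $Q$, and so it contains the first or the last child. If $\nu$ is inner, then the cut point is not free, and we are in Case 3. The core is a set of consecutive siblings or a part of a leaf. Any node that surrounds one of its ends therefore contains all of it, and the core is the middle child. □

Call a union of rectangles a *staircase anchored at $z$* if, with each of its points $p$, it contains the axis-parallel rectangle spanned by $p$ and $z$. In a Z-subdivision, the region of an initial part of a cell is a staircase anchored at its bottom-left corner. This follows by induction, since the region consists of some full strips and an initial part of the next strip. Likewise, the region of a final part is a staircase anchored at the top-right corner.

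Now let $\nu$ and $Q$ be as in Lemma 4, with $I(\nu)\ne Q$, and assume by symmetry that the strips of $R(Q)$ are vertical. Then $R(\nu)$ consists of a rectangle $F$ of the full height of $R(Q)$, possibly a staircase to the left of $F$ anchored at its top-left corner, and possibly a staircase to the right of $F$ anchored at its bottom-right corner. This is an orthoconvex simple polygon.

We slice the longer side and every child gets at least a tenth of the area. So the sides of every cell's rectangle differ by a factor of at most 10. Hence $\operatorname{diam}(R(\nu))^2\le10.1\,w(Q)$ and $\operatorname{area}(R(\nu))\ge w(Q)/10$. Together with Lemma 3 this proves the following.

**Theorem 5.** *Every weighted tree has a treemap in which each node $\nu$ is drawn as an orthoconvex simple rectilinear polygon with aspect ratio at most 101 and $O(\log(g(\nu)+2))$ corners.*

## 5. Ordered Treemaps

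From now on the order of the leaves is fixed, and we use snake subdivisions.

**Lemma 6.** *In a valid snake subdivision, let $I=[x,y]$ have integer ends. Then $R(I)$ is a simple polygon with perimeter $O(\sqrt{w(I)})$, and hence with aspect ratio $O(1)$.*

PROOF. Two consecutive unsplit cells descend from consecutive children $A$ and $B$ of some cell. The first descends from $A$ through last children only, and the second from $B$ through first children only. So both rectangles have a corner at the exit of $A$, which is the entry of $B$. This point is an end of the common side of $R(A)$ and $R(B)$. Thus the two rectangles share a segment, and it follows that $R(I)$ has a connected interior.

The same holds for $R([0,x])$ if $x>0$ and for $R([y,n])$ if $y<n$. Each of these contains a corner of the unit square, and so shares a segment with its boundary. Therefore the complement of $R(I)$ in the plane is connected. A finite union of rectangles with connected interior and connected complement is a simple polygon.

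For the perimeter, assume $I\ne[0,n]$ and consider the maximal cells contained in $I$. The parent of such a cell surrounds $x$ or $y$, and has weight at most $20w(I)$. These parents lie on two descending paths, along which the weights decrease geometrically. So the perimeters of the maximal cells sum to $O(\sqrt{w(I)})$. □

**The splitting rule.** To split a cell $Q$ with target $m$, we take numbers $\xi\in[-0.02,0.02]$ and $\zeta\in[-1,1]$, and points $s_1,s_2$ with
$$\operatorname{pos}_Q(s_1)\in[1/4,1/3],\qquad\operatorname{pos}_Q(s_2)\in[2/3,3/4].$$
Let $v=\operatorname{pos}_Q(m)+\xi$. The cut points are
$$\begin{cases}m\text{ and }s_2&\text{if }0.08\le v<0.5,\\ s_1\text{ and }m&\text{if }0.5\le v\le0.92,\\ s_1\text{ and }s_2&\text{otherwise.}\end{cases}$$
We slice by vertical lines if $\log_2(\text{width}/\text{height})\ge\zeta$ for $R(Q)$, and by horizontal lines otherwise.

In the first case $0.06\le\operatorname{pos}_Q(m)<0.52$, so every child has weight at least $0.06\,w(Q)$. The second case is symmetric. In the third case the position of $m$ is below $0.1$ or above $0.9$, and every child has weight at least $w(Q)/4$. Thus the invariants hold for every choice of $\xi,\zeta,s_1,s_2$. The *plain rule* takes $\xi=\zeta=0$ and places $s_1,s_2$ at positions $1/3$ and $2/3$. Lemmas 3 and 6 now give the result.

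**Theorem 7.** *Every weighted tree, with any given left-to-right order, has an ordered treemap with the following properties. Each run of consecutive leaves forms a simple rectilinear polygon of aspect ratio $O(1)$, and each node $\nu$ has $O(\log(g(\nu)+2))$ corners.*

## 6. Stable Treemaps

We now fix $\mathcal T$ and let the weights vary. None of our bounds depends on $n$ or on the smallest weight. A leaf that is absent at some time can therefore be represented by a negligible weight.

The idea is to keep cut points fixed *as points of $[0,n]$*. A cell then keeps its contents when the weights change, and its rectangle merely stretches. Only occasionally must a cell be split anew.

### 6.1. Comparing two subdivisions

Let $w$ and $w'$ be two weight vectors, and let $\bar w=w+w'$. Let $\Delta$ be the measure with density $|w_i-w_i'|$ on leaf $i$, and let $\delta=\Delta([0,n])=\|w-w'\|_1$. We bound the movement of a point $s\in[0,n]$ in terms of
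$$U(s)=\int_0^n\frac{d\Delta(r)}{\sqrt{\bar w([r,s])}},$$
where $[r,s]$ is the interval between $r$ and $s$ in either order. Thus a change of weight has less influence the farther away it occurs.

For any finite measure $\lambda$ with a density we have $\int d\lambda(r)/\sqrt{\lambda([r,s])}\le2\sqrt{2\lambda([0,n])}$, by integrating on each side of $s$. Apply this with $\lambda=\Delta\le\bar w$, and also, after exchanging the order of integration, with $\lambda=\bar w$. We obtain
$$U(s)\le3\sqrt\delta\qquad\text{and}\qquad\int U\,d\bar w\le4\delta.\tag{1}$$

Consider snake subdivisions for $w$ and $w'$; primes refer to the second. A cell is *common* if it is the root, or if its parent is common and is split *equally*, that is, with the same cut points and the same direction in both subdivisions. A common cell has the same target in both, and its entry is the same corner of its two rectangles. For a common cell $Q$ let
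$$e(Q)=\Delta(Q)/\bar w(Q),\qquad\eta(Q)=\sum_Pe(P),$$
where the sum is over $Q$ and its ancestors. The next lemma does not require validity.

**Lemma 8.** *Let $Q$ be a common cell.*

(i) *For all $s\in Q$ we have $|\operatorname{pos}_Q(s)-\operatorname{pos}'_Q(s)|\le4e(Q)$.*

(ii) *If $e(Q)\le1/3$, then $|\ln(w'(Q)/w(Q))|\le3e(Q)$.*

(iii) *If $e(P)\le1/3$ for $Q$ and all its ancestors $P$, then the values of $\ln(\mathrm{width}/\mathrm{height})$ for $R(Q)$ and $R'(Q)$ differ by at most $6\eta(Q)$.*

PROOF. The numerators of the two positions differ by at most $\Delta(Q)$, and so do the denominators. Hence the positions differ by at most $2\Delta(Q)/\max(w(Q),w'(Q))\le4e(Q)$.

If $e(Q)\le1/3$, then $\min(w(Q),w'(Q))\ge(\bar w(Q)-\Delta(Q))/2\ge\bar w(Q)/3$, which gives (ii).

Let $P_0,\dots,P_k=Q$ be the path from the root. For $R(Q)$ we have $\ln(\text{width}/\text{height})=\sum_j\pm\ln(w(P_{j+1})/w(P_j))$, where the signs are given by the slicing directions. The same holds for $R'(Q)$, with the same signs. Each cell occurs in at most two terms, so (iii) follows from (ii). □

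To bound the mean displacement we follow individual points. Fix a map $[0,1]\to[0,1]^2$ that takes length to area, such as Peano's curve. Scale it to a map $Q\to R(Q)$ for each unsplit cell $Q$. Together these maps define $\gamma:[0,n]\to[0,1]^2$, which takes the uniform distribution on leaf $i$ to the uniform distribution on $R(i)$. Hence
$$\operatorname{disp}(R,R')\le\frac12\int|\gamma(s)-\gamma'(s)|\,d\bar w(s).\tag{2}$$

The common cells that surround a point $s$ form a descending path. If the last of them, $Q$, is split but not equally, we set $X(s)=\sqrt{\bar w(Q)}$. Otherwise we set $X(s)=0$.

**Lemma 9.** *Suppose both subdivisions are valid.*

(i) *For all $s$ we have $\sum_Q\eta(Q)\sqrt{\bar w(Q)}=O(U(s))$, where the sum is over the common cells that surround $s$.*

(ii) *If $s\in(0,n)$ is not a cut point in either subdivision, then $|\gamma(s)-\gamma'(s)|=O(U(s)+X(s))$.*

(iii) *If $I=[x,y]$ has integer ends, then $d_H(R(I),R'(I))=O(U(x)+X(x)+U(y)+X(y))$.*

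PROOF. Let $Q_0\supset Q_1\supset\cdots$ be the common cells that surround $s$. The values $\bar w(Q_j)$ decrease geometrically, so
$$\sum_j\eta(Q_j)\sqrt{\bar w(Q_j)}=O\Bigl(\sum_je(Q_j)\sqrt{\bar w(Q_j)}\Bigr)=O\Bigl(\int\sum_{j:\,r\in Q_j}\bar w(Q_j)^{-1/2}\,d\Delta(r)\Bigr).$$
The terms of the inner sum increase geometrically. Each is at most $\bar w([r,s])^{-1/2}$, since $Q_j$ contains both $r$ and $s$. This proves (i).

For a common cell $P$, let $D(P)$ be the largest difference between the coordinates of corresponding sides of $R(P)$ and $R'(P)$. It is zero for the root. Let $Q$ be the parent of $P$. A slicing line of $R(Q)$ has coordinate $(1-u)z_0+uz_1$, where $u$ is the position of the cut point and $z_0,z_1$ are the relevant coordinates of the entry and the exit. Lemma 8(i) gives
$$D(P)\le D(Q)+4e(Q)\cdot7\sqrt{w(Q)}.$$
Summing over the ancestors and using (i), we find that $D(P)=O(U(s))$ whenever the parent of $P$ surrounds $s$.

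For (ii), let $P$ be the last common cell that surrounds $s$. If $P$ is unsplit, then $\gamma(s)$ and $\gamma'(s)$ are corresponding points of $R(P)$ and $R'(P)$, so their distance is $O(D(P))$. Otherwise $P$ is not split equally. The two points still lie in $R(P)$ and $R'(P)$, so their distance is $O(D(P)+X(s))$.

For (iii), let $p\in R(I)$, and take an unsplit cell in $I$ whose rectangle contains $p$. Walk from the root towards this cell, and stop at the first cell $P$ that is contained in $I$ or is not split equally. Then $P$ is common, and its parent, if any, surrounds $x$ or $y$. So $p$ is within distance $O(U(x)+U(y))$ of $R'(P)$. If $P\subseteq I$, then $R'(P)\subseteq R'(I)$. Otherwise $P$ surrounds $x$ or $y$, and $R'(P)$ meets $R'(I)$ and has diameter $O(X(x)+X(y))$. The other direction is symmetric. □

It remains to control $X$. We do so in two ways.

### 6.2. A randomized algorithm without memory

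The *address* of a cell is the sequence of child numbers on its path from the root. The random seed holds independent random data for every address. For the cell $Q$ at that address, these data determine independent uniform values of $\xi$ and $\zeta$. They also determine an independent Poisson point process $\Pi$ of unit rate in $Q\times[0,\infty)$. The way $\Pi$ is generated may depend on the interval $Q$, but not on the weights.

For a bounded function $\varphi\ge0$ on $Q$ with positive integral, the *sample* of $\varphi$ is the first coordinate of the point $(s,t)\in\Pi$ that minimizes $t/\varphi(s)$. Its distribution has density proportional to $\varphi$. We let $s_1$ be the sample of the density of $w$ restricted to the window of positions $[1/4,1/3]$. We define $s_2$ likewise for $[2/3,3/4]$, and we apply the splitting rule. The following property of such samples is standard (see [7]).

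**Lemma 10.** *The samples of $\varphi$ and $\varphi'$ differ with probability at most $\int|\varphi-\varphi'|\big/\int\max(\varphi,\varphi')$.*

PROOF. Let $a=\int\min(\varphi,\varphi')$ and $b=\int|\varphi-\varphi'|$. We may assume $a>0$. The minimum $\theta$ of $t/\min(\varphi(s),\varphi'(s))$ over $\Pi$ is exponentially distributed with rate $a$. Given $\theta$, the points above the graph of $\theta\min(\varphi,\varphi')$ form a Poisson process. With probability $\exp(-\theta b)$ none of them lies below the graph of $\theta\max(\varphi,\varphi')$. In that event the point defining $\theta$ gives both samples. The event has probability $\mathbb E[\exp(-\theta b)]=a/(a+b)$. □

We run the algorithm on $w$ and $w'$ with the same seed.

**Lemma 11.** *If $w_i/2\le w_i'\le2w_i$ for all $i$, then $\mathbb E[X(s)]=O(U(s))$ for all $s$.*

PROOF. The assumption gives $e(Q)\le1/3$ for every cell. Condition on the data at all addresses of length less than $j$. These determine whether there is a common cell $Q$ of depth $j$ that surrounds $s$. If so, they also determine $Q$, its address, its target, and its two rectangles. The data at the address of $Q$ are independent of all this. If $Q$ is split but not equally, then one of three events occurs.

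- *The runs take different cases of the splitting rule.* The two values of $v$ differ by at most $4e(Q)$, and there are three thresholds. Since $\xi$ is uniform, this event has probability $O(e(Q))$.
- *The runs slice in different directions.* By Lemma 8(iii), and since $\zeta$ is uniform, this has probability $O(\eta(Q))$.
- *The runs obtain different samples $s_1$ or $s_2$.* Consider $s_1$, and let $\varphi,\varphi'$ be the two restricted densities. A point that lies in only one of the two windows has position within $4e(Q)$ of $1/4$ or $1/3$. Hence $\int|\varphi-\varphi'|\le\Delta(Q)+16e(Q)w(Q)\le17e(Q)\bar w(Q)$. Also $\int\max(\varphi,\varphi')\ge\bar w(Q)/24$. By Lemma 10 the probability is $O(e(Q))$. The same holds for $s_2$.

So the conditional expectation of the contribution of depth $j$ to $X(s)$ is $O(\eta(Q)\sqrt{\bar w(Q)})$. We sum over $j$, take expectations, and apply Lemma 9(i). □

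A fixed non-integer $s$ is a cut point with probability zero. Under the assumption of Lemma 11, Lemma 9 therefore gives
$$\mathbb E|\gamma(s)-\gamma'(s)|=O(U(s))\qquad\text{and}\qquad\mathbb E[d_H(R(I),R'(I))]=O(U(x)+U(y)),\tag{3}$$
for all non-integer $s$ and all $I=[x,y]$ with integer ends.

We claim that (3) holds for arbitrary $w$ and $w'$. Let $w^\ell=(1-\ell/N)w+(\ell/N)w'$ for $0\le\ell\le N$. For large $N$, consecutive vectors satisfy the assumption of Lemma 11. Let $U_\ell$ be the function $U$ for the pair $w^{\ell-1},w^\ell$. Its difference measure is $\Delta/N$. Moreover, $w^{\ell-1}+w^\ell$ is at least $\frac\ell Nw'$ and at least $\frac{N-\ell+1}Nw$. Since $\sum_{\ell=1}^N(\ell N)^{-1/2}\le2$, every interval $J$ satisfies
$$\frac1N\sum_{\ell=1}^N\frac1{\sqrt{(w^{\ell-1}+w^\ell)(J)}}\le\frac2{\sqrt{\max(w(J),w'(J))}}\le\frac3{\sqrt{\bar w(J)}}.$$
Hence $\sum_\ell U_\ell(s)\le3U(s)$. All $N+1$ treemaps use the same seed, so the claim follows from the triangle inequality. Combining (1), (2), and (3) yields our main result.

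**Theorem 12.** *There is a randomized algorithm that, for almost every seed, turns a weighted tree into a treemap with all properties of Theorem 7. Let $R$ and $R'$ be its outputs for the same tree and the same seed, and for any two weight vectors with $\|w-w'\|_1=\delta$. Then*
$$\mathbb E[\operatorname{disp}(R,R')]=O(\delta),$$
*and $\mathbb E[d_H(R(\nu),R'(\nu))]=O(\sqrt\delta)$ for every node $\nu$. All implied constants are absolute.*

**Size of the subdivisions.** Suppose the weights are multiples of $1/W$. After $L=O(\log W)$ levels, every cell surrounds at most one breakpoint. By the proof of Lemma 2, another $O(\log(1/z))$ levels suffice, where $z$ is the least weight between such a breakpoint and an end of its cell. For Section 4 and for the plain rule we have $z\ge8^{-L}/W$ and $z\ge3^{-L}/W$, respectively. In the randomized algorithm, each of the $O(nL)$ samples taken so far lies within weight $t$ of a breakpoint with probability at most $W^{O(1)}t$. So all three subdivisions have $O(\log W)$ levels, in expectation for the last one. Each level has fewer than $n$ split cells.

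### 6.3. A deterministic online algorithm

Now the weight vectors arrive one at a time, and the algorithm may remember its previous subdivision. We build the first subdivision with the plain rule. Each split cell has a *stress*, which is zero when its split is chosen. Let $\varepsilon=1/400$.

When the weights change from $w$ to $w'$, we traverse the subdivision from the root, recomputing the rectangles as we go. At a split cell $Q$ we add $\eta(Q)$ to the stress. If the stress is still at most $\varepsilon$, we keep the cut points and the direction, and continue with the children. Otherwise we *rebuild* $Q$: we discard its split and everything below it, and subdivide it anew with the plain rule. Note that every visited cell is common to the old and the new subdivision.

**Validity.** A split that is kept has been visited in every update since it was chosen, and its stress is at most $\varepsilon$. By Lemma 8, positions in its cell have changed by at most $4\varepsilon=0.01$ in total, and $\ln(\text{width}/\text{height})$ has changed by at most $6\varepsilon<\ln2$. The latter gives (Inv-2).

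Under the plain rule every child starts with at least a fraction $0.08$ of the weight. It still has at least $0.06$, which gives (Inv-1). If the target is not a cut point, then its position started below $0.08$ or above $0.92$, and the cut points started at $1/3$ and $2/3$. This gives (Inv-3). So all our subdivisions are valid.

**Displacement.** We have $X(s)\le\sqrt{\bar w(Q)}$ inside a rebuilt cell $Q$, and $X(s)=0$ elsewhere. By (1), (2), and Lemma 9(ii), the mean displacement of one update is
$$O\Bigl(\delta+\sum_{Q\text{ rebuilt}}\bar w(Q)^{3/2}\Bigr).$$
To pay for the sum, each update gives every visited split cell $Q$ a credit of $\eta(Q)\bar w(Q)^{3/2}$. By Lemma 9(i) and (1), the total credit given in one update is at most
$$\int\sum_{\substack{Q\text{ common}\\Q\text{ surrounds }s}}\eta(Q)\sqrt{\bar w(Q)}\;d\bar w(s)=O\Bigl(\int U\,d\bar w\Bigr)=O(\delta).$$

When $Q$ is rebuilt, it has collected credit $\Omega(\bar w(Q)^{3/2})$ since its split was chosen. If the current update adds more than $\varepsilon$ to its stress, then the credit from this update suffices. Otherwise its stress lies between $\varepsilon$ and $2\varepsilon$. By Lemma 8(ii), the weight of $Q$ has then varied by a factor of at most $\exp(6\varepsilon)$ over this period. So all of its stress came with credit at a rate of $\Omega(\bar w(Q)^{3/2})$. No credit is used twice.

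**Theorem 13.** *There is a deterministic online algorithm that, given a tree and a sequence of weight vectors $w^0,w^1,\dots$, produces treemaps $R^0,R^1,\dots$ with all properties of Theorem 7, such that for every $k$*
$$\sum_{t=1}^k\operatorname{disp}(R^{t-1},R^t)=O\Bigl(\sum_{t=1}^k\|w^t-w^{t-1}\|_1\Bigr).$$

## 7. Lower Bounds

### 7.1. Corners

Here a region may be any finite union of triangles, so it may have slanted edges, holes, and several components. A *corner* is a boundary point near which the region does not coincide with a half-plane. Fix $\alpha\ge1$ and $L\ge1$, and let $\rho=\lceil16\alpha\rceil$.

Let $S_0$ be the empty sequence. Let $S_j$ consist of a copy of $S_{j-1}$, an *item* of type $j$, and another copy of $S_{j-1}$. An item of type $j$ is a leaf of weight $\rho^{2j}$. The sequence $S_L$ has $h=2^L-1$ items. Our tree has nodes $\nu_0,\dots,\nu_h$, where $\nu_0$ is a leaf of weight 1, and the children of $\nu_i$ are $\nu_{i-1}$ and the $i$-th item. Its depth is $h$.

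Consider a treemap in which all items have aspect ratio at most $\alpha$. Scale it so that the areas equal these unnormalized weights, and let $P_i=R(\nu_i)$. We say that a region *has scale $j$* if the distance between some two of its corners lies in
$$\bigl[\rho^j/(4\sqrt\alpha),\;2\sqrt\alpha\,\rho^j\bigr].$$

**Lemma 14.** *Suppose items $a+1,\dots,b$ form a copy of $S_j$ with middle item $c$. If $a\le i<c\le i'\le b$, then $P_i$ or $P_{i'}$ has scale $j$.*

PROOF. The region $P_{i'}$ is the union of $P_i$ and the regions of items $i+1,\dots,i'$. Join two of these items if their regions intersect. Let $K$ be the union of the regions in the connected component of item $c$. Then $\operatorname{area}(K)\ge\rho^{2j}$. An item of type $\ell$ has diameter at most $\sqrt\alpha\,\rho^\ell$, so
$$\operatorname{diam}(K)\le\sum_{\ell=1}^j2^{j-\ell}\sqrt\alpha\,\rho^\ell\le2\sqrt\alpha\,\rho^j.$$

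We claim that every vertex $z$ of the convex hull of $K$ is a corner of $P_i$ or of $P_{i'}$. Near $z$, the set $K$ coincides with the closure of $P_{i'}\setminus P_i$. If $z$ is a corner of neither region, then each of them is locally empty, the whole plane, or a half-plane with $z$ on its boundary. Since $P_i\subseteq P_{i'}$, the same is then true of $K$. This is impossible at a vertex of the hull.

Take hull vertices $p,q$ with $|p-q|=\operatorname{diam}(K)$, and a hull vertex $r$ at the largest distance $t$ from the line $pq$. Then $K$ lies in a rectangle with sides $\operatorname{diam}(K)$ and $2t$. Hence $t\ge\rho^j/(4\sqrt\alpha)$. All three distances between $p,q,r$ lie between $t$ and $\operatorname{diam}(K)$. By the claim, two of these three points are corners of the same region. □

By Lemma 14, either all of $P_a,\dots,P_{c-1}$ have scale $j$, or all of $P_c,\dots,P_b$ do. These are exactly the index ranges that belong to the two copies of $S_{j-1}$. Starting with $S_L$, we repeatedly descend into a copy whose regions all have the current scale. We end at a single region $P_i$ that has all scales $1,\dots,L$.

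For each scale, join a pair of corners of $P_i$ that witnesses it. Since $\rho\ge16\alpha$, each of these $L$ segments is at least twice as long as the previous one. So each is longer than all shorter ones together. By the triangle inequality, the segments form a graph without cycles. Hence $P_i$ has at least $L+1$ corners.

**Theorem 15.** *For all $h\ge1$ and $\alpha\ge1$ there is a weighted binary tree of depth at most $h$ with the following property. Every polygonal treemap in which the leaves have aspect ratio at most $\alpha$ contains a region with at least $\lfloor\log_2(h+1)\rfloor+1>\log_2h$ corners.*

The obstruction does not rely on unequal leaf weights. Replace each item of type $j$ by a node with $\rho^{2j}$ leaves of unit weight. The new tree has $n\le2\rho^{2L}$ leaves, and the proof is unchanged. So for some trees with $n$ equal leaves, aspect ratio $\alpha$ for all regions requires $\Omega(\log n/\log(2\alpha))$ corners.

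### 7.2. Stability

Both bounds of Theorem 12, and that of Theorem 13, are optimal already for a root with two leaves.

**Theorem 16.** *Consider any algorithm, possibly randomized and with memory, whose treemaps have aspect ratio at most $\alpha$. For arbitrarily small $\delta$, some change of size $\delta$ moves a region by $\Omega(\sqrt\delta)$ in Hausdorff distance. Moreover, some sequence of changes of size $\delta$ causes mean displacement $\Omega(\delta/\alpha)$ per change on average.*

PROOF. Let the weight of the first leaf grow from $t$ to $4\alpha t$, so that $\delta\le8\alpha t$. Its diameter is at most $\sqrt{\alpha t}$ before the change. Afterwards it is at least the square root of the area, which is $2\sqrt{\alpha t}$. The Hausdorff distance is at least half the difference, and hence at least $\sqrt{\delta/32}$.

Next let the weight of the first leaf grow from $1/(100\alpha)$ to $1/2$ in $N$ equal steps, so that $\delta\le1/N$. Its initial region lies within distance $0.1$ of some point $z$. A disk of radius $0.3$ has area less than $0.3$, so at least $2/5$ of its final region is farther than $0.3$ from $z$. The earth mover's distance between the two regions is therefore at least $2/25$. By the triangle inequality, the mean displacements of the $N$ steps sum to at least $\frac1{100\alpha}\cdot\frac2{25}$. □

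## 8. Conclusions and Open Problems

Treemaps of bounded aspect ratio need $\Theta(\log h)$ corners per region in the worst case. Preserving the order of the leaves and achieving optimal stability cost only constant factors on top of this.

Our stability bounds hold in expectation or in the amortized sense, so a single small change can occasionally cause a large movement. We do not know whether a deterministic algorithm can achieve mean displacement $O(\delta)$ for every change, or even vary continuously with the weights, while keeping constant aspect ratio and $O(\log h)$ corners. It is also open whether orthoconvexity can be combined with our other guarantees. Finally, we have made no attempt to optimize constants. In particular, our bound on the number of corners of a leaf is much larger than the eight corners of [4].
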